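# On the Complementary Cycles Problem in Semicomplete Multipartite Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two cycles of a digraph are complementary if they partition its vertex set. Semicomplete multipartite digraphs have had a polynomial-time algorithm for Hamiltonian cycles since 1998, but the corresponding question for complementary cycles has remained open. We settle it by giving a deterministic polynomial-time algorithm that finds complementary cycles in any semicomplete multipartite digraph, or reports that there are none. We also decide in time $n^{k+O(1)}$ whether the vertex set can be partitioned into at most $k$ cycles. The proofs rest on two tools: a decomposition along what we call closed cycles, and a reduction from the exact number of cycles to its parity.

## 1 Introduction

A cycle factor of a digraph is a partition of its vertices into directed cycles. Finding one is a bipartite matching problem. Prescribing the number of cycles makes the problem NP-complete: one cycle is the Hamiltonian cycle problem, and adding disjoint cycles to the input transfers the hardness to any other number. It is therefore natural to ask which classes of dense digraphs allow this number to be controlled.

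We study this question for *semicomplete multipartite digraphs*, which arise from complete multipartite graphs by replacing each edge with an arc or two opposite arcs. They include tournaments and bipartite tournaments. Our subject is the first case beyond Hamiltonicity, a factor with exactly two cycles. Such cycles are called *complementary*.

**History of complementary cycles.** Reid [10] proved that every 2-strong tournament on at least six vertices has complementary cycles, with one exception. Song [12] showed that their lengths can be prescribed. Volkmann [14] determined the regular multipartite tournaments that have complementary cycles.

On the algorithmic side, Bang-Jensen and Nielsen [4] solved the problem for locally semicomplete digraphs, which include tournaments. For semicomplete multipartite digraphs, Bang-Jensen, Gutin and Yeo [3] solved the Hamiltonian cycle problem, building on a structure theorem of Yeo [15]. Whether complementary cycles can also be found in polynomial time in this class is a long-standing question; see the treatment of cycle factors with a fixed number of cycles in [1].

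**Recent progress.** Kühn, Osthus and Townsend [8] partitioned highly connected tournaments into cycles of prescribed lengths. Bessy and Thiebaut [5] found complementary cycles of prescribed lengths in regular bipartite tournaments. These results give sufficient conditions in terms of connectivity or regularity. We know of no earlier polynomial-time decision procedure, even for bipartite tournaments.

**Our contribution.** We solve the problem for the whole class.

**Theorem 1.** *There is a deterministic polynomial-time algorithm that finds complementary cycles in a given semicomplete multipartite digraph, or correctly reports that none exist.*

**Theorem 2.** *Given a semicomplete multipartite digraph on $n$ vertices and an integer $k\ge1$, one can find a cycle factor with at most $k$ cycles, or decide that none exists, in deterministic time $n^{k+O(1)}$.*

Theorem 2 implies Theorem 1 for non-Hamiltonian inputs, but says nothing about two cycles when one cycle suffices. Accordingly, we use two techniques.

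- **Closed cycles.** These are cycles whose vertex set can be entered and left by a factor only in a very restricted way. Every non-Hamiltonian instance with a factor has one, and it reduces the instance to simpler ones. The underlying analysis of unmergeable cycles follows the line of [2, 3, 15].
- **Parity.** For a Hamiltonian input, we first ask only for an even number of cycles. This is decidable by the even cycle algorithm of [9, 11]. We then show that any such factor yields either complementary cycles or a closed cycle. Passing from a parity constraint to an exact count through local exchanges is a technique used for Exact Matching in dense graphs in [6].

**Organization of the paper.** Section 2 fixes notation and states the three known theorems we need. Section 3 introduces closed cycles and proves Theorem 2. Section 4 treats parity and proves Theorem 1. Each of these two sections relies on one structural lemma, proved in Appendix A and Appendix B respectively.

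## 2 Preliminaries and Problem Definition

Digraphs have no loops or parallel arcs. Paths and cycles are directed, and two opposite arcs form a cycle. We write $u\to v$ if $uv$ is an arc.

A *semicomplete multipartite digraph* (SMD) $D$ has its vertex set $V$ partitioned into *parts*, such that two vertices are joined by at least one arc exactly when they lie in different parts. Induced subdigraphs $D[U]$ are again SMDs. We put $n=|V|$.

A *factor* is a collection of disjoint cycles covering $V$. One can be found, if it exists, by bipartite matching. Let $\mu(D)$ be the least number of cycles in a factor, with $\mu(D)=\infty$ if there is none.

> **Problem** Complementary Cycles
> **Input:** An SMD $D$.
> **Question:** Does $D$ have a factor with exactly two cycles?

On a given cycle or factor, $v^+$ and $v^-$ denote the successor and predecessor of $v$. The subpath of a cycle $C$ from $u$ to $v$ is $C[u,v]$. We often use that consecutive vertices lie in different parts.

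Disjoint cycles are *mergeable* if the union of their vertex sets induces a Hamiltonian digraph. To *merge* them is to replace them by a Hamiltonian cycle of that digraph.

### 2.1 Known Results

**Theorem 3** (Bang-Jensen, Gutin, Yeo [3]). *In polynomial time one can find a Hamiltonian cycle of an SMD or decide that there is none.*

In particular, we can test mergeability and merge in polynomial time.

For disjoint cycles $C,C'$, write $C\succ C'$ if there is a part $Y$ such that every arc $y\to x$ from $C'$ to $C$ satisfies $x^-,y^+\in Y$. Such arcs are called *back arcs*. If there is at least one, then $Y$ is unique and we call it the *type* of the pair. We need only the two-cycle case of Yeo's structure theorem.

**Theorem 4** (Yeo [15]). *If two disjoint cycles $C,C'$ of an SMD are not mergeable, then $C\succ C'$ or $C'\succ C$.*

**Theorem 5** (Robertson, Seymour, Thomas [11]; McCuaig [9]). *In polynomial time one can decide whether a digraph has a cycle of even length.*

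An even cycle can then also be found, by deleting arcs for as long as one remains.

## 3 Closed Cycles

We begin with the separations along which both algorithms decompose their input.

**Definition 6 (Closed set).** Let $F$ be a factor, and let $U$ be the union of the vertex sets of some, but not all, of its cycles. We call $U$ *closed in $F$*, with *witness* $(Y,P)$, if $Y$ is a part, $P\subseteq U\cap Y$, and:

- **(C1)** if $p\in P$, $v\in U$ and $p\to v$, then $v^-\in P$;
- **(C2)** every arc $y\to x$ entering $U$ satisfies $x^-\in P$ and $y^+\in Y$.

A cycle of $F$ is *closed* if its vertex set is closed. Finding a closed set always includes finding a witness.

If no arc enters $U$, we may take $P=\emptyset$. Condition (C1) says that the out-neighbours of $P$ in $U$ are exactly the $|P|$ successors of its vertices. By (C2), an arc entering $U$ has neither end in $Y$.

Now fix a closed cycle $C$ with witness $(Y,P)$, and put
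$$S=V(C),\qquad T=V\setminus S,\qquad X=\{p^+:p\in P\}.$$
Predecessors of vertices of $S$ will refer to $C$. No arc goes from $T$ to $P$, so
$$p\to q\quad\text{for all }p\in P,\ q\in T\setminus Y. \tag{1}$$
This lets us describe any factor by what it does on $T$.

**Definition 7 (Trace).** An *$(e,c)$-trace* is a partition of $T$ into $e$ paths $Q_1,\dots,Q_e$ and $c$ cycles, together with distinct vertices $x_1,\dots,x_e\in X$. We require that each $Q_i$ starts outside $Y$ and ends at an in-neighbour of $x_i$.

**Lemma 8.**

1. *A factor of $D$ with $t$ cycles and with $e$ arcs entering $S$ restricts to an $(e,c)$-trace with $c\le t-1$.*
2. *An $(e,c)$-trace yields a factor of $D$ with $c+1$ cycles. If $e\ge2$, it also yields one with $c+2$ cycles.*

*Proof.* For the first item, the $e$ entering arcs end at distinct vertices of $X$. By (C1), at most $|X|-e=|P|-e$ vertices of $P$ are followed in the factor by a vertex of $S$. Exactly $e$ arcs of the factor leave $S$, so all of them start in $P$. They therefore end outside $Y$. Finally, at least one cycle of the factor meets $S$.

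For the second item, insert each $Q_i$ into $C$ between $x_i^-$ and $x_i$. This is possible by (1) and gives $c+1$ cycles. If $e\ge2$, then (1) also allows us to exchange the new successors of $x_1^-$ and $x_2^-$. This splits the enlarged cycle in two. ∎

We can enforce a lower bound on $e$ without leaving the class of SMDs. For $1\le r\le|X|$, fix $P_0\subseteq P$ with $|P_0|=r$. Let $D_r$ have vertex set $T\cup P\cup X$ and the following arcs:

- the arcs of $D$ inside $T$ and from $T$ to $X$;
- all arcs from $X$ to $T\cup P$;
- all arcs from $P$ to $T\setminus Y$;
- all arcs from $P\setminus P_0$ to $X$.

This is an SMD on at most $n$ vertices, in which $X$ is a part of its own and all other vertices keep their parts. For $r>|X|$ we put $\mu(D_r)=\infty$.

**Lemma 9.** *Let $1\le r\le |X|$.*

1. *A factor of $D_r$ with $t$ cycles restricts to an $(e,c)$-trace with $e\ge r$ and $c\le t-1$.*
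2. *An $(e,c)$-trace with $e\ge r$ yields a factor of $D_r$ with $c+1$ cycles.*
3. *A closed cycle of a factor of $D_r$ contains $P\cup X$ and at least one vertex of $T$.*

*Proof.* All in-neighbours of $P$ in $D_r$ lie in $X$, and $|X|=|P|$. So in every factor of $D_r$, the successors of the vertices of $X$ are exactly the vertices of $P$.

Every arc of the factor that enters $T$ therefore starts in $P$, and every vertex of $P_0$ starts such an arc. This proves the first item.

For the second, extend $x_1,\dots,x_e$ to an enumeration $x_1,\dots,x_m$ of $X$. Enumerate $P$ so that $P_0=\{p_1,\dots,p_r\}$. In the cyclic sequence $p_1x_1\cdots p_mx_m$, insert $Q_i$ between $p_i$ and $x_i$ for each $i\le e$. The result is a cycle of $D_r$.

For the third, let $C'$ be the closed cycle, and take successors and predecessors in its factor. Suppose that some $x\in X$ is not on $C'$. Choose $v\in V(C')\setminus X$. The arc $x\to v$ enters $C'$, so (C2) puts $v^-$ in the part of $x^+$, which is $Y$. Then $v^-\notin X$, and the same argument puts $v^{--}$ in $Y$. This is impossible. So $C'$ contains $X$, hence $P$, and hence the successors of $P_0$, which lie in $T$. ∎

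Separating traces with $e=0$ from those with $e\ge1$, Lemmas 8 and 9 give
$$\mu(D)=\min\{\,1+\mu(D[T]),\ \mu(D_1)\,\}. \tag{2}$$
The corresponding factors can be converted in polynomial time.

### 3.1 A Sufficient Condition for a Closed Cycle

Closed cycles are available whenever Theorem 3 does not already give an optimal factor.

**Lemma 10.** *Given a non-Hamiltonian SMD that has a factor, one can find in polynomial time a factor with a closed cycle.*

*Proof.* See Appendix A.

*Proof of Theorem 2.* By Theorem 3 and bipartite matching, we may assume that $k\ge2$ and $2\le\mu(D)<\infty$.

Set $D^{(0)}=D$. Given $D^{(i)}$, find a closed cycle by Lemma 10, and let $T_i$ be the set of vertices outside it. Let $D^{(i+1)}$ be the associated digraph $(D^{(i)})_1$. Stop when $\mu(D^{(i+1)})=\infty$.

By (2), no $D^{(i)}$ is Hamiltonian, so Lemma 10 always applies. By Lemma 9(3), we have $T_0\supsetneq T_1\supsetneq\cdots$. There are thus at most $n$ steps, each on at most $n$ vertices, and $D^{(i)}[T_i]=D[T_i]$. Repeated use of (2) gives
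$$\mu(D)=1+\min_i\mu(D[T_i]).$$

We now recurse on each $D[T_i]$ with parameter $k-1$. A factor found there converts into a factor of $D$ with at most $k$ cycles. The recursion has depth less than $k$ and branches at most $n$ ways. ∎

### 3.2 Limitation of Merging

A strong semicomplete bipartite digraph with a factor is Hamiltonian, by a theorem of Gutin and of Häggkvist and Manoussakis (see [1, 7]). With more parts this fails [2], which is why strong components cannot take the place of closed cycles.

For example, take a part $Y=\{p_1,\dots,p_t\}$ and singleton parts $\{x_1\},\dots,\{x_t\}$. Join $p_i$ and $x_i$ in both directions. Direct every other adjacent pair towards the larger index, and add the arcs $x_{i+1}\to x_i$. This SMD is strong. Since $Y$ contains half of the vertices, every arc of a factor has an end in $Y$. No such arc decreases the index, so the only factor has $t$ cycles.

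## 4 From Parity to Exactly Two Cycles

We now turn to Hamiltonian inputs. Call a factor *even* if it has an even number of cycles. The following is the standard connection between even cycles and signs of permutations [13].

**Observation 11.** *Given a digraph with a Hamiltonian cycle $H$, one can find an even factor, or decide that there is none, in polynomial time.*

*Proof.* Let $h$ be the successor permutation of $H$. Form a digraph $D_H$ on $V$ with an arc $uv$ whenever $u\ne v$ and $u\to h(v)$.

The successor permutations of factors are exactly the maps $h\circ\sigma$, where every nontrivial cycle of the permutation $\sigma$ is a cycle of $D_H$. A permutation with $t$ cycles has sign $(-1)^{n-t}$. So the factor is even exactly when $\sigma$ is odd. Such a $\sigma$ exists exactly when $D_H$ has a cycle of even length. Apply Theorem 5. ∎

### 4.1 A Sufficient Condition for Progress

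An even factor may have many cycles, and careless merging can jump from three cycles to one. The central lemma shows that we can avoid this.

**Lemma 12 (Parity lemma).** *Given an even factor of an SMD, one can find in polynomial time either complementary cycles or a factor with a closed cycle.*

*Proof.* See Appendix B.

It remains to decompose the exact problem along a closed cycle. We keep the notation of Section 3.

For $W\subseteq X$, let $D\langle W\rangle$ be obtained from $D[T]$ by adding a vertex $z$ to the part $Y$. It has arcs to all vertices of $T\setminus Y$, and arcs from all vertices of $T$ that have an out-neighbour in $W$. The latter vertices lie outside $Y$, so $D\langle W\rangle$ is an SMD. Deleting $z$ shows that it has a factor with $c+1$ cycles exactly when there is a $(1,c)$-trace with $x_1\in W$.

**Lemma 13.** *The digraph $D$ has complementary cycles if and only if at least one of the following holds.*

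1. *$D[T]$ is Hamiltonian.*
2. *$\mu(D_2)\le2$.*
3. *$D\langle X\rangle$ has complementary cycles.*
4. *For some $x\in X$, the digraph $D\langle\{x\}\rangle$ is Hamiltonian, and in addition $x^-$ has an out-neighbour in $S\setminus\{x\}$ or $D[S]$ has complementary cycles.*

*In each case, complementary cycles of $D$ can be built from the corresponding factors in polynomial time.*

*Proof.* **Sufficiency.** Conditions 1 and 3 give a trace with $c=1$. Condition 2 gives a trace with $e\ge2$ and $c\in\{0,1\}$. In each case Lemma 8(2) produces exactly two cycles.

Under condition 4, there is a Hamiltonian path $Q$ of $D[T]$ from a vertex $q\notin Y$ to an in-neighbour of $x$.

Suppose first that $x^-\to v$ for some $v\in S\setminus\{x\}$. Then $v^-\in P$ by (C1), so $v^-\to q$ by (1). Insert $Q$ into $C$ between $x^-$ and $x$. Then replace the arcs $x^-q$ and $v^-v$ by $x^-v$ and $v^-q$. This gives two cycles.

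Otherwise, $x$ is the only out-neighbour of $x^-$ in $S$. The complementary cycles of $D[S]$ must then use the arc $x^-x$, and we insert $Q$ there.

**Necessity.** Let $F^*$ be a factor with two cycles. It restricts to an $(e,c)$-trace with $c\le1$. If $e=0$, condition 1 holds. If $e\ge2$, condition 2 holds by Lemma 9(2). If $e=c=1$, condition 3 holds.

In the remaining case $e=1$ and $c=0$, so $D\langle\{x\}\rangle$ is Hamiltonian for $x=x_1$. If $x^-$ has an out-neighbour in $S\setminus\{x\}$, condition 4 holds. Suppose it does not. Since $F^*$ enters $x$ from $T$, the successor of $x^-$ in $F^*$ lies in $T$. So $F^*$ runs from $x^-$ through all of $T$ to $x$. Replacing this path by the arc $x^-x$ gives complementary cycles of $D[S]$, and again condition 4 holds. ∎

> **Algorithm 1.** Input: an SMD $D$.
>
> 1. If $D$ is not Hamiltonian, return the answer of Theorem 2 with $k=2$.
> 2. Look for an even factor using Observation 11. If there is none, answer "no".
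> 3. Apply Lemma 12. If it gives complementary cycles, return them.
> 4. Otherwise it gives a closed cycle. Recurse once on $D\langle X\rangle$ and once on $D[S]$. Evaluate the remaining conditions of Lemma 13 using Theorems 2 and 3, and answer accordingly.

*Proof of Theorem 1.* Algorithm 1 is correct by the statements it invokes. Apart from its recursive calls, it takes polynomial time.

Since $|S|,|T|\ge2$, both recursive calls are on smaller digraphs, of orders $|T|+1$ and $|S|$. By induction, an input of order $n\ge2$ causes at most $2n-3$ calls in total, because
$$1+\bigl(2(|T|+1)-3\bigr)+\bigl(2|S|-3\bigr)=2n-3.\qquad∎$$

### 4.2 Limitation of Parity

The possible numbers of cycles need not form an interval, so Lemma 12 cannot be replaced by merging two cycles at a time. Consider the semicomplete bipartite digraph on vertices $a_i,b_i$ for $i\in\mathbb Z_3$, with arcs $a_ib_i$, $b_ia_i$, $a_ib_{i+1}$ and $b_ia_{i+1}$. It has factors with one cycle and with three cycles. Complementary cycles would have lengths two and four. But deleting any 2-cycle leaves a digraph that is not strong, so there are none.

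Our argument is also specific to two cycles. A Hamiltonian cycle already has the parity of a factor with three cycles, so parity alone cannot detect the latter.

## 5 Conclusion

Complementary cycles can be found in deterministic polynomial time in every semicomplete multipartite digraph, and so can factors with at most $k$ cycles for fixed $k$. We have not tried to optimize the running time.

Three questions remain. Can a factor with exactly $k$ cycles be found in polynomial time for each fixed $k\ge3$? Can $\mu(D)$ be computed in polynomial time? Does every Hamiltonian SMD with an even factor have complementary cycles? A positive answer to the last question would make Observation 11 a complete test for Hamiltonian inputs.

## References

1. J. Bang-Jensen, G. Gutin. *Digraphs: Theory, Algorithms and Applications.* Springer, 2001; second edition, 2009.
2. J. Bang-Jensen, G. Gutin, J. Huang. A sufficient condition for a semicomplete multipartite digraph to be Hamiltonian. *Discrete Math.* 161, 1996.
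3. J. Bang-Jensen, G. Gutin, A. Yeo. A polynomial algorithm for the Hamiltonian cycle problem in semicomplete multipartite digraphs. *J. Graph Theory* 29, 1998.
4. J. Bang-Jensen, M. H. Nielsen. Finding complementary cycles in locally semicomplete digraphs. *Discrete Appl. Math.* 146, 2005.
5. S. Bessy, J. Thiebaut. Complementary cycles of any length in regular bipartite tournaments. *J. Graph Theory* 103, 2023.
6. N. El Maalouly, S. Haslebacher, L. Wulf. On the exact matching problem in dense graphs. arXiv:2401.03924, 2024.
7. R. Häggkvist, Y. Manoussakis. Cycles and paths in bipartite tournaments with spanning configurations. *Combinatorica* 9, 1989.
8. D. Kühn, D. Osthus, T. Townsend. Proof of a tournament partition conjecture and an application to 1-factors with prescribed cycle lengths. *Combinatorica* 36, 2016.
9. W. McCuaig. Pólya's permanent problem. *Electron. J. Combin.* 11, 2004.
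10. K. B. Reid. Two complementary circuits in two-connected tournaments. *Ann. Discrete Math.* 27, 1985.
11. N. Robertson, P. D. Seymour, R. Thomas. Permanents, Pfaffian orientations, and even directed circuits. *Ann. of Math.* 150, 1999.
12. Z. M. Song. Complementary cycles of all lengths in tournaments. *J. Combin. Theory Ser. B* 57, 1993.
13. V. V. Vazirani, M. Yannakakis. Pfaffian orientations, 0-1 permanents, and even cycles in directed graphs. *Discrete Appl. Math.* 25, 1989.
14. L. Volkmann. All regular multipartite tournaments that are cycle complementary. *Discrete Math.* 281, 2004.
15. A. Yeo. One-diregular subgraphs in semicomplete multipartite digraphs. *J. Graph Theory* 24, 1997.

## A Non-Hamiltonicity Implies a Closed Cycle

We prove Lemma 10 in three stages. We first locate a cycle at the bottom of the relation $\succ$. We then enlarge it until its complement is closed. Finally, we repeat the construction inside that complement.

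### A.1 Basic Facts

**Observation 14.** *Let $C,C'$ be disjoint cycles.*

1. *If $C\succ C'$ with type $Y$, then both cycles meet $Y$ and no back arc has an end in $Y$. Hence $u\to v$ whenever $u\in V(C)$, $v\in V(C')$ and exactly one of $u,v$ lies in $Y$.*
2. *If $C\succ C'$, then some vertex of $C$ has no in-neighbour on $C'$, and some vertex of $C'$ has no out-neighbour on $C$.*
3. *If $C\succ C'$, then every vertex of $C$ has an out-neighbour on $C'$, and every vertex of $C'$ has an in-neighbour on $C$.*
4. *Suppose that $C,C'$ are not mergeable. If some vertex of $C$ has no in-neighbour on $C'$, or some vertex of $C'$ has no out-neighbour on $C$, then $C\succ C'$.*

*Proof.* Item 1 follows from the definition. For item 2, take vertices of the type $Y$, or arbitrary vertices if there is no back arc.

For item 3, let $u\in V(C)$. If there is no back arc, or if $u\in Y$, then $u$ has an arc to every vertex of $C'$ outside its own part. Otherwise it has an arc to every vertex of $V(C')\cap Y$. The second assertion is symmetric.

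In item 4, item 3 rules out $C'\succ C$, so Theorem 4 gives $C\succ C'$. ∎

By items 2 and 3, $C\succ C'$ and $C'\succ C$ cannot both hold.

### A.2 Triangles and Forks

Three disjoint cycles form a *triangle* if $A\succ B\succ C\succ A$. They form a *fork* if $Z_1\succ M$ and $Z_2\succ M$, where both pairs have back arcs and their types differ. That these configurations cannot occur in a minimum factor is part of Yeo's theory [15]. We prove the precise versions we need, since the number of resulting cycles matters to us.

**Lemma 15.** *The cycles of a triangle are mergeable.*

*Proof.* We first note a simple fact.

> (∗) For distinct parts $Y',Y''$, every cycle has a vertex $v\notin Y'$ with $v^+\notin Y''$.

Indeed, if the cycle meets $Y'$, choose $v^+\in Y'$. Otherwise choose any $v^+\notin Y''$.

Let $A\succ B\succ C\succ A$. Call a pair $(a,b)\in V(A)\times V(B)$ *usable* if $a^-\to b^+$. A vertex $c$ of $C$ *completes* this pair if $b\to c^+$ and $c\to a$. In that case
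$$A[a,a^-]\;B[b^+,b]\;C[c^+,c]$$
is the desired cycle.

Call $a\in V(A)$ *clean* if it has no out-neighbour on $C$. Call $b\in V(B)$ *clean* if it has no in-neighbour on $C$. By (∗), a usable pair of clean vertices from different parts can be completed.

Suppose that none of the three pairs has a back arc. Then all vertices of $A$ and $B$ are clean. Take any $a$. By (∗), there is a vertex $b$ outside the part of $a$ with $b^+$ outside the part of $a^-$. The pair $(a,b)$ is usable, and we are done.

After renaming the cycles, we may thus assume that there is a back arc $y\to x$ from $B$ to $A$, of type $Y$. Put $p=x^-$ and $w=y^+$, so that $p,w\in Y$. By Observation 14(1), the pairs
$$(x,w),\qquad (p,y),\qquad (x^+,y)$$
are usable.

Let $Y_2$ and $Y_3$ be the types of $B\succ C$ and $C\succ A$, when they exist. An unclean vertex of $B$ has its predecessor in $Y_2$. An unclean vertex of $A$ has its successor in $Y_3$. So no two consecutive vertices are unclean. We are done if $x,w$ are both clean, or if $p,y$ are both clean. Two cases remain.

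**Case 1: $x$ and $y$ are unclean.** Then $x^+\in Y_3$ and $y^-\in Y_2$, and $p,x^+,w$ are clean. Choose $c$ on $C$ with $c^+\in Y_2$. Observation 14(1) gives $y\to c^+$.

If $c\notin Y$, then $c$ completes $(p,y)$. If $c\notin Y_3$, then $c$ completes $(x^+,y)$. Otherwise $c\in Y=Y_3$. Then $c\to x$ by Observation 14(1), and $w\to c^+$ because $w$ is clean and $c^+\notin Y$. So $c$ completes $(x,w)$.

**Case 2: $p$ and $w$ are unclean.** Then $x\in Y_3$ and $y\in Y_2$, and both are clean. In particular, $Y_2$ and $Y_3$ differ from $Y$. Again choose $c$ with $c^+\in Y_2$, so that $w\to c^+$.

If $c\notin Y_3$, then $c$ completes $(x,w)$. So assume $c\in Y_3$.

- If $c^+\to p$, then $c^+$ completes $(p,y)$, because $y$ is clean and $c^{++}\notin Y_2$.
- If $w\to c$, then $c^-$ completes $(x,w)$, because $x$ is clean and $c^-\notin Y_3$.
- Otherwise $p\to c^+$ and $c\to w$. Then $A[x,p]\;C[c^+,c]\;B[w,y]$ is the desired cycle. ∎

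**Lemma 16.** *The cycles of a fork are mergeable. Their vertices can also be partitioned into exactly two cycles.*

*Proof.* For $i=1,2$, let $y_i\to x_i$ be a back arc from $M$ to $Z_i$, of type $Y_i$. Put $p_i=x_i^-$ and $w_i=y_i^+$. Since $Y_1\ne Y_2$, we have $y_1\ne y_2$. Observation 14(1) gives $p_1\to w_2$ and $p_2\to w_1$. Thus
$$M_1=Z_1[x_1,p_1]\;M[w_2,y_1],\qquad M_2=Z_2[x_2,p_2]\;M[w_1,y_2]$$
are two cycles partitioning the vertices of the fork.

Suppose they are not mergeable. By Theorem 4 and symmetry, we may assume $M_2\succ M_1$. We have $y_1\to w_1$, and Observation 14(1) gives $x_1\to w_1$. Both are back arcs from $M_1$ to $M_2$. So the successors of $y_1$ and $x_1$ on $M_1$ lie in the same part. But these successors are consecutive, a contradiction. ∎

A cycle $M$ of a factor is a *bottom cycle* if $V(M)\ne V$ and some vertex of $M$ has no out-neighbour outside $M$. Any cycle of a factor that contains all of $V(M)$ is then Hamiltonian or again a bottom cycle.

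**Corollary 17.** *A factor with at least two cycles, no two of them mergeable, contains a triangle, a fork or a bottom cycle.*

*Proof.* By Theorem 4, the relation $\succ$ is a tournament on the cycles. If there is no triangle, it is transitive. So some cycle $M$ satisfies $Z\succ M$ for all other cycles $Z$. If there is no fork, all of these pairs that have back arcs share one type $Y$. A vertex of $V(M)\cap Y$ then has no out-neighbour outside $M$. If there is no back arc at all, any vertex of $M$ will do. ∎

### A.3 Enlarging a Bottom Cycle

**Lemma 18.** *Let $M$ be a bottom cycle of a factor $F$, and let $U=V\setminus V(M)$. In polynomial time one can either show that $U$ is closed in $F$, or find a factor with a cycle whose vertex set properly contains $V(M)$.*

*Proof.* If $M$ can be merged with one or two other cycles, we do so. Otherwise, Observation 14(4) gives $Z\succ M$ for every other cycle $Z$. By Lemma 16, there is a single part $Y$ such that every arc $y\to x$ entering $U$ has $x^-,y^+\in Y$. In particular, no vertex of $V(M)\cap Y$ has an out-neighbour in $U$.

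Form an auxiliary digraph on $U$ with an arc $uv$ whenever $u\ne v$ and $u\to v^+$. Let $P$ be the set of vertices reachable in it from
$$\{x^-:\text{some arc entering }U\text{ ends at }x\}.$$
If $P\subseteq Y$, then $(Y,P)$ satisfies (C1) and (C2).

Otherwise there are an entering arc $y\to x$ and an auxiliary path $u_0u_1\cdots u_m$ with $u_0=x^-$ and $u_m\notin Y$. Since $y^+\in Y$ has no out-neighbour in $U$, we have $u_m\to y^+$. Reassign successors as follows:
$$y\mapsto x,\qquad u_i\mapsto u_{i+1}^+\ \ (0\le i<m),\qquad u_m\mapsto y^+.$$
This permutes the old successors of these vertices and uses only arcs of $D$, so it gives a factor. One of its cycles contains the path $M[y^+,y]$ and the vertex $x$. ∎

### A.4 Proof of Lemma 10

We need one observation about combining two witnesses.

**Observation 19.** *Let $C$ be a cycle of a factor $F$. Divide the other cycles into two nonempty groups with vertex sets $T_1,T_2$. Suppose that, for $i=1,2$, the cycle $C$ is closed in the restriction of $F$ to $D[V(C)\cup T_i]$, with witness $(Y_i,P_i)$. Then one of the following holds.*

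1. *$C$ is closed in $F$.*
2. *$Y_1\ne Y_2$, and there are arcs $y_i\to x_i$ from $T_i$ to $C$, for $i=1,2$, such that $x_1^-\to y_2^+$ and $x_2^-\to y_1^+$.*

*Proof.* If one group sends no arc to $C$, use the witness of the other. If $Y_1=Y_2$, use $(Y_1,P_1\cup P_2)$.

Otherwise choose any arcs $y_i\to x_i$ from $T_i$ to $C$. By (C2), both $x_i^-$ and $y_i^+$ lie in $Y_i$, and no vertex of $T_i\cap Y_i$ has an out-neighbour on $C$. The two required arcs follow. ∎

*Proof of Lemma 10.* Start from any factor, and merge two or three cycles whenever possible. Since $D$ is not Hamiltonian, at least two cycles remain. By Lemmas 15 and 16 and Corollary 17, one of them is a bottom cycle. After at most $n$ applications of Lemma 18, we have a factor with a cycle $M$ such that $U=V\setminus V(M)$ is closed, with some witness $(Y,P)$.

The set $P$ has exactly $|P|$ out-neighbours in $U$. So its set of successors is the same in every factor of $D[U]$. We may therefore replace the cycles inside $U$ by any factor of $D[U]$, and $(Y,P)$ remains a witness. If $D[U]$ is Hamiltonian, this finishes the proof.

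Otherwise, apply the procedure recursively to $D[U]$. It returns a factor $F'$ of $D[U]$ with a cycle $C$ that is closed in $F'$. Let $F=F'\cup\{M\}$. Within $D[V(C)\cup V(M)]$, the cycle $C$ is closed with witness $(Y,P\cap V(C))$. Apply Observation 19 with $T_1=V(M)$ and $T_2=U\setminus V(C)$.

Suppose its second alternative holds. We have $x_1^-\in P$ and $x_1^-\to y_2^+\in U$, so (C1) for $U$ gives $y_2\in P$. Applying (C1) to $y_2\to x_2$ then gives $x_2^-\in P\subseteq Y=Y_1$. But $x_2^-\in Y_2\ne Y_1$, a contradiction.

Hence $C$ is closed in $F$. The procedure makes at most one recursive call, on a smaller digraph, so it runs in polynomial time. ∎

## B Proofs for Section 4

We prove Lemma 12 in two steps. The first uses parity to reach a bottom cycle. The second enlarges that cycle while always keeping another cycle outside it.

### B.1 An Even Factor Yields Two Cycles or a Bottom Cycle

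**Lemma 20.** *Given an even factor of an SMD, one can find in polynomial time either complementary cycles or a factor with a bottom cycle.*

*Proof.* Let the factor $F$ have $t$ cycles. If $t=2$, we are done. For $t\ge4$, it suffices to find either a bottom cycle or a factor with $t-2$ cycles, since in the latter case we can repeat.

We obtain $t-2$ cycles by merging three cycles, or by merging each of two disjoint pairs. So we may assume:

> (†) No three cycles of $F$ are mergeable, and $F$ has no two disjoint mergeable pairs.

If no pair is mergeable, then Lemmas 15 and 16 and Corollary 17 give a bottom cycle. Otherwise, merge one pair $A_1,A_2$ into a cycle $A$, and call the resulting factor $F'$. It has $t-1$ cycles, and by (†) no two of them are mergeable.

If $F'$ contains a fork, Lemma 16 replaces its three cycles by two, leaving $t-2$ cycles. By Corollary 17, it remains to show that $F'$ has no triangle.

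By Lemma 15 and (†), a triangle must involve $A$, say $A\succ B\succ C\succ A$. By Observation 14(2), some vertex $b$ of $B$ has no out-neighbour on $A$, and some vertex of $C$ has no in-neighbour on $A$.

Suppose that some $A_i$ is mergeable with neither $B$ nor $C$. Then Observation 14(4) gives $A_i\succ B\succ C\succ A_i$. By Lemma 15, this contradicts (†).

So each $A_i$ is mergeable with $B$ or with $C$. As there are no two disjoint mergeable pairs, both are mergeable with $B$ or both are mergeable with $C$. Reversing all arcs reverses $\succ$ and exchanges these two cases. We may therefore assume the first.

Let $B_i$ be a cycle with vertex set $V(A_i)\cup V(B)$. By (†), the cycles $A_1$ and $B_2$ are not mergeable. Since $b$ lies on $B_2$, Observation 14(4) gives $A_1\succ B_2$. Likewise $A_2\succ B_1$.

By the first relation and Observation 14(2), some vertex $v$ of $A_1$ has no in-neighbour on $B_2$, and hence none on $A_2$. But $v$ lies on $B_1$. By the second relation and Observation 14(3), it does have an in-neighbour on $A_2$. This is a contradiction. ∎

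### B.2 Proof of Lemma 12

By Lemma 20, we may assume that we have a factor with a bottom cycle $M$. We show how to find complementary cycles, a closed cycle, or a factor with a longer bottom cycle. The last outcome can occur at most $n$ times, so this proves the lemma.

Put $U=V\setminus V(M)$. If $D[U]$ has a Hamiltonian cycle, then it is complementary to $M$. Otherwise, Lemma 10 gives a factor $F'$ of $D[U]$ with a closed cycle $C$. Note that $F'$ has at least one cycle besides $C$.

Apply Lemma 18 to the factor $\{C,M\}$ of $D[V(C)\cup V(M)]$. If it enlarges $M$, we keep the other cycles of $F'$ and obtain a factor of $D$ with a longer bottom cycle.

Otherwise $C$ is closed in $\{C,M\}$. Apply Observation 19 to $F'\cup\{M\}$, with $T_1=V(M)$ and $T_2=U\setminus V(C)$. Under its first alternative, $C$ is the required closed cycle.

Under the second alternative, $x_1\ne x_2$, because their predecessors lie in different parts. Cut $C$ into the paths $C[x_1,x_2^-]$ and $C[x_2,x_1^-]$. Insert the first into $M$ between $y_1$ and $y_1^+$. Insert the second between $y_2$ and $y_2^+$ on their cycle of $F'$. Observation 19 supplies all four arcs needed. The resulting factor has at least two cycles, and one of them properly contains $V(M)$. It is the required longer bottom cycle. ∎
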